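\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{construction}[equation]{Construction}
\newtheorem{notation}[equation]{Notation}
\newtheorem{recollection}[equation]{Recollection}
\newtheorem{example}[equation]{Example}
\newtheorem{remark}[equation]{Remark}

\newcommand{\dX}{\mathcal{X}}
\newcommand{\dP}{\mathcal{P}}
\newcommand{\dQ}{\mathcal{Q}}
\newcommand{\HH}{\mathbf{H}}
\newcommand{\Sh}{\mathbf{Sh}}
\newcommand{\Sm}{\mathbf{Sm}}
\newcommand{\Aff}{\mathbf{A}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\ZZ}{\mathbf{Z}}
\newcommand{\FF}{\mathbf{F}}
\newcommand{\Gm}{\mathbf{G}_{\mathrm{m}}}
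\newcommand{\Sph}[1]{\mathrm{S}^{#1}}
\newcommand{\B}{\mathrm{B}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\cofib}{cofib}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator*{\colim}{colim}

\title[The James Splitting without connectedness]{The James Splitting without connectedness, \& motivic spaces over arbitrary bases}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the James Splitting
\[
  \Sigma\Omega\Sigma X\simeq\bigvee_{n\geq1}\Sigma X^{\wedge n}
\]
holds, naturally in $X$, for every pointed object of an $\infty$-topos and for every pointed motivic space over an arbitrary scheme. No connectedness is assumed. The Hilton--Milnor Splitting follows in the same generality, and $\Sigma\Omega\PP^1$ is a wedge of motivic spheres over any base. The equivalence comes from iterating the fundamental splitting of Devalapurkar and Haine with alternating signs. For motivic spaces we also prove that, on pointed connected sheaves, motivic localization commutes with loops up to suspension. An example shows that universality of colimits alone does not imply the splitting.
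\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

For a pointed connected space $X$, the James Splitting \cite{James,Milnor} is a natural equivalence
\begin{equation}\label{eq:James}
  \Sigma\Omega\Sigma X\simeq\bigvee_{n\geq1}\Sigma X^{\wedge n}.
\end{equation}
Devalapurkar and Haine \cite{DH} isolated the formal part of this result. For any pointed object $X$ of an $\infty$-category with finite limits and universal pushouts, they construct an equivalence
\begin{equation}\label{eq:fundamental}
  \Sigma\Omega\Sigma X\simeq\Sigma X\vee(X\wedge\Sigma\Omega\Sigma X).
\end{equation}
Iterating it splits off any finite number of the summands in \eqref{eq:James} and produces a comparison morphism $c_X\colon\bigvee_{n\geq1}\Sigma X^{\wedge n}\to\Sigma\Omega\Sigma X$. They show that $c_X$ is an equivalence in two cases: when $X$ is a connected object of an $\infty$-topos, and when $X$ is an $\Aff^1$-connected motivic space over a perfect field. In the second case the splitting is originally due to Wickelgren and Williams \cite[Theorem 1.5]{WW}. They also point out that $c_X$ is not an equivalence for $X=\Sph{0}$.

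The purpose of this paper is to remove both the hypothesis on $X$ and the hypothesis on the base.

\begin{theorem}[James Splitting; Theorems \ref{thm:topos} and \ref{thm:motivic}]\label{intro:James}
Let $\dX$ be an $\infty$-topos, or the $\infty$-category $\HH(S)$ of motivic spaces over an arbitrary scheme $S$. For every pointed object $X\in\dX_*$, there is a natural equivalence
\[
  \theta_X\colon\bigvee_{n\geq1}\Sigma X^{\wedge n}\xrightarrow{\ \sim\ }\Sigma\Omega\Sigma X.
\]
\end{theorem}

Necessarily $\theta_X$ differs from $c_X$. The equivalence \eqref{eq:fundamental} is built from the action of $X$ on the group $\Omega\Sigma X$, and the action by inverses serves equally well. We define $\theta_X$ by using the two actions in turn. The effect can be seen in the group ring $\ZZ[t^{\pm1}]$ of $\Omega\Sigma\Sph{0}$. The powers of $t-1$ span only $\ZZ[t]$, whereas the products
\[
  1,\qquad t-1,\qquad(t-1)(t^{-1}-1),\qquad(t-1)(t^{-1}-1)(t-1),\qquad\ldots
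\]
form a basis of the whole ring. For a single disconnected space one could match the two sides of \eqref{eq:James} by counting summands. What matters is naturality, which lets us pass to sheaves. For connected motivic spaces, we show that $c_X$ is also an equivalence over every base.

Theorem \ref{intro:James} gives the infinite Hilton--Milnor Splittings of \cite[\S4.2]{DH} with no connectedness hypothesis (Corollary \ref{cor:HM}). Applied to $\Gm$, it gives an equivalence
\[
  \Sigma\Omega\PP^1_S\simeq\bigvee_{n\geq1}\Sph{n+1,n}
\]
over every scheme $S$. As far as we know, this is new even over an algebraically closed field.

The motivic case does not follow formally from the case of $\infty$-topoi, because the motivic localization functor $L$ does not commute with loops. This already fails over a perfect field, for the classifying space of the free abelian sheaf on $\Gm$ (see \cite[\S3.1]{EHKSY}). Our second result says that suspension removes the discrepancy.

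\begin{theorem}[loops \& localization; Theorem \ref{thm:loops}]\label{intro:loops}
Let $S$ be a scheme and $Y$ a pointed connected Nisnevich sheaf of spaces on $\Sm_S$. Then the cofiber of $\Sigma\Omega Y\to\Sigma\Omega LY$ is motivically contractible. In particular, $\Sigma^2\Omega Y\to\Sigma^2\Omega LY$ is a motivic equivalence.
\end{theorem}

Finally, one may ask whether Theorem \ref{intro:James} holds in the full generality of \eqref{eq:fundamental}. It does not, whichever morphism one uses.

\begin{theorem}[Theorem \ref{thm:counterexample}]\label{intro:counterexample}
There is a presentable $\infty$-category with universal colimits in which $\Sigma\Omega\Sigma\Sph{0}$ is not equivalent to $\bigvee_{n\geq1}\Sigma(\Sph{0})^{\wedge n}$.
\end{theorem}

Besides \cite{DH}, the closest earlier work is W\"arn's zigzag construction \cite{Warn}. It filters the loop space of a pushout with no connectedness assumption, and W\"arn uses it to split the loop space of a wedge after suspension. The filtration by alternating words in \S\ref{subsec:toposproof} is the zigzag filtration for the suspension of a set. Lavenir \cite{Lavenir} proves the Hall basis form of the Hilton--Milnor Theorem for connected objects of an $\infty$-topos; we do not treat that form here. Bouis and Kundu \cite{BK} prove an unstable $\Aff^1$-connectivity theorem over a general base, with a shift by the dimension. We use neither this theorem nor Morel's structure theory over a field \cite{Morel}.

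The proof of Theorem \ref{intro:loops} borrows several ideas. Wendt \cite{Wendt} relates the behavior of fiber sequences under $L$ to locally trivial families over $\Aff^1$. The homotopies of germs in \S\ref{subsec:germs} are a one-parameter version of Levine's tubular neighborhoods \cite{Levine}, and the regular part of a germ is modeled on the specialization maps of Milnor--Witt K-theory \cite{Morel}. The induction in \S\ref{subsec:forms} is the isotropy separation argument of equivariant homotopy theory.

\subsection{Linear overview}

Section \ref{sec:topos} constructs $\theta_X$ and proves Theorem \ref{intro:James} for $\infty$-topoi. A reader interested only in spaces can stop there. Section \ref{sec:motivic} states the motivic results, gives applications, and deduces the motivic James Splitting from Theorem \ref{intro:loops}. Section \ref{sec:loops} proves Theorem \ref{intro:loops}, and Section \ref{sec:counterexample} proves Theorem \ref{intro:counterexample}.

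\subsection{Notation \& background}

We write $\dX_*$ for the pointed objects of an $\infty$-category $\dX$, and $[-,-]_*$ for pointed homotopy classes. An object of an $\infty$-topos is \emph{connected} if its $0$-truncation is terminal. In an $\infty$-topos, $\Omega$ and the classifying object functor $\B$ are inverse equivalences between pointed connected objects and group objects \cite[\S7.2.2]{HTT}.

\begin{recollection}\label{rec:motivic}
For a scheme $S$, let $\Sh(S)$ be the $\infty$-topos of Nisnevich sheaves of spaces on the category $\Sm_S$ of finitely presented smooth $S$-schemes. Let $L\colon\Sh(S)\to\HH(S)$ be the localization onto the $\Aff^1$-invariant sheaves. If $S$ is not quasicompact and quasiseparated, these $\infty$-categories are defined by gluing over affine opens. We use the following standard facts; see \cite{MV}, \cite[Appendix C]{HoyoisTrace} and \cite[\S\S3--4]{HoyoisSix}.
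\begin{enumerate}
\item[(M1)] The functor $L$ preserves finite products and connected objects, and colimits in $\HH(S)$ are universal. If $S$ is affine, the objects of $\Sm_S$ are compact in $\HH(S)$.
\item[(M2)] The pullback $f^*$ along any morphism preserves colimits and finite products. For $f$ smooth, it preserves limits and has a left adjoint $f_\sharp$ satisfying the base change and projection formulas. This holds for both $\Sh$ and $\HH$, and both satisfy Nisnevich descent. For $p\colon\Aff^1_S\to S$, the functor $p^*$ is fully faithful on motivic spaces.
\item[(M3)] Let $S=\lim_\alpha S_\alpha$ be a cofiltered limit of affine schemes over an affine scheme $S_0$. For $T\in\HH(S_0)$ and $Y\in\Sm_{S_0}$ we have $T_S(Y_S)\simeq\colim_\alpha T_{S_\alpha}(Y_{S_\alpha})$. Every Nisnevich cover of $S$ is refined by the pullback of a Nisnevich cover of some $S_\alpha$.
\item[(M4)] Let $i$ be a closed immersion into an affine scheme $S$, with quasicompact open complement $j$. For $T\in\HH(S)_*$, the sequence $j_\sharp j^*T\to T\to i_*i^*T$ is a cofiber sequence.
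\end{enumerate}
\end{recollection}

\section{The James Splitting in \texorpdfstring{$\infty$}{infinity}-topoi}\label{sec:topos}

In this section we insert signs into the fundamental splitting \eqref{eq:fundamental}, and show that alternating signs exhaust $\Sigma\Omega\Sigma X$ in any $\infty$-topos.

\subsection{Signed James maps}

Let $\dX$ be a presentable $\infty$-category with universal colimits. The smash product on $\dX_*$ then preserves colimits in each variable.

\begin{recollection}[{\cite[\S2.3]{DH}}]
For $X,B\in\dX_*$ there is a natural equivalence
\[
  \cofib(\pr_2\colon X\times B\to B)\simeq\Sigma X\vee(X\wedge\Sigma B).
\]
It is constructed using only finite products and pushouts.
\end{recollection}

\begin{construction}\label{con:h}
Let $\mu\colon X\times B\to A$ be a morphism in $\dX_*$. Write $\Gamma(\mu)$ for the pushout of the span
\[
  A\xleftarrow{\ \mu\ }X\times B\xrightarrow{\ \pr_2\ }B.
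\]
The cofiber of $A\to\Gamma(\mu)$ is $\cofib(\pr_2)$. Its connecting morphism is a morphism
\[
  h(\mu)\colon\Sigma X\vee(X\wedge\Sigma B)\to\Sigma A,
\]
natural in $\mu$. If $\Gamma(\mu)\simeq*$, then $h(\mu)$ is an equivalence.
\end{construction}

\begin{construction}[signed James maps]\label{con:theta}
Let $G$ be a group object of $\dX$ and $\eta\colon X\to G$ a pointed morphism. Define $\mu^{\pm}\colon X\times G\to G$ by $\mu^\pm(x,g)=\eta(x)^{\pm1}g$. For $0\leq n\leq\infty$, put
\[
  W_n=\bigvee_{1\leq i\leq n}\Sigma X^{\wedge i},
\]
so that $W_0=*$ and $W_n\simeq\Sigma X\vee(X\wedge W_{n-1})$. Given a sequence of signs $\epsilon=(\epsilon_1,\epsilon_2,\ldots)$, write $\epsilon'=(\epsilon_2,\epsilon_3,\ldots)$. Define $\theta_n^\epsilon\colon W_n\to\Sigma G$ recursively by
\[
  \theta^\epsilon_n=h(\mu^{\epsilon_1})\circ\big(\id_{\Sigma X}\vee(\id_X\wedge\theta_{n-1}^{\epsilon'})\big).
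\]
By induction $\theta_n^\epsilon$ extends $\theta_{n-1}^\epsilon$, so we obtain $\theta^\epsilon\colon W_\infty\to\Sigma G$. This morphism is natural in $(X,G,\eta)$. It is preserved by any functor that preserves colimits and finite products.

When $\eta\colon X\to\Omega\Sigma X$ is the unit, we write
\[
  c_X=\theta^{(+,+,+,+,\ldots)}\qquad\text{and}\qquad\theta_X=\theta^{(+,-,+,-,\ldots)}.
\]
The first of these is the comparison morphism of \cite{DH}.
\end{construction}

\begin{lemma}\label{lem:retraction}
Let $\eta\colon X\to G=\Omega\Sigma X$ be the unit. Then $\Gamma(\mu^+)$ and $\Gamma(\mu^-)$ are contractible, and $\theta^\epsilon_n$ has a retraction for every $\epsilon$ and every finite $n$.
\end{lemma}

\begin{proof}
As in \cite[\S2.3]{DH}, pull back the pushout square defining $\Sigma X$ along the basepoint. This exhibits $*$ as the pushout of two morphisms $X\times G\to G$. Each is the projection for the trivialization coming from one cone point, and the two trivializations differ by multiplication by $\eta$. Hence $\Gamma(\mu^+)\simeq*$.

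Precomposition with the equivalence $(x,g)\mapsto(x,\eta(x)g)$ takes the pair $(\mu^-,\pr_2)$ to $(\pr_2,\mu^+)$, so $\Gamma(\mu^-)\simeq*$ as well. Thus both $h(\mu^\pm)$ are equivalences, and the retractions are obtained by induction on $n$.
\end{proof}

\subsection{Proof of the James Splitting}\label{subsec:toposproof}

\begin{theorem}[James Splitting]\label{thm:topos}
Let $\dX$ be an $\infty$-topos. Then $\theta_X$ is an equivalence for every $X\in\dX_*$.
\end{theorem}

\begin{proof}
First let $X$ be a pointed set, regarded as a space. Then $G=\Omega\Sigma X$ is the free group on $X\smallsetminus\{*\}$, and $\eta(*)=1$. Define subsets of $G$ by
\[
  G_0^\pm=\{1\}\qquad\text{and}\qquad G_n^\pm=\mu^\pm(X\times G_{n-1}^\mp).
\]
Thus $G_n^+$ consists of the alternating words $\eta(x_1)\eta(x_2)^{-1}\eta(x_3)\cdots$ in $n$ letters, some of which may be the basepoint. Appending the basepoint shows that $G_{n-1}^\pm\subset G_n^\pm$. Any word can be made alternating by inserting basepoints, so $\bigcup_nG_n^+=G$.

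For $n\geq1$, let $\mu_n^\pm\colon X\times G_{n-1}^\mp\to G_n^\pm$ be the restriction of $\mu^\pm$. The space $\Gamma(\mu_n^\pm)$ is a bipartite graph with left vertices $G_n^\pm$ and right vertices $G_{n-1}^\mp$. The edge $(x,b)$ joins the left vertex $\eta(x)^{\pm1}b$ to the right vertex $b$. This graph is a subgraph of $\Gamma(\mu^\pm)$, which is a tree by Lemma \ref{lem:retraction}.

We claim that it is connected. Let $m\geq1$. A left vertex lying in $G_m^\pm$ is adjacent to a right vertex lying in $G_{m-1}^\mp$, by definition. A right vertex $b\in G_m^\mp$ has the form $\eta(x)^{\mp1}b'$ with $b'\in G_{m-1}^\pm$, and the edge $(x,b)$ joins it to the left vertex $b'$. So every vertex is connected to one of the two vertices labeled $1$, and these are joined by the edge $(*,1)$.

Therefore $\Gamma(\mu_n^\pm)$ is contractible, and
\[
  h(\mu_n^\pm)\colon\Sigma X\vee(X\wedge\Sigma G_{n-1}^\mp)\to\Sigma G_n^\pm
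\]
is an equivalence. Let $\epsilon$ be the alternating sequence beginning with $\pm$. By induction on $n$ and the naturality of $h$, the map $\theta_n^\epsilon$ is the composite of an equivalence $W_n\simeq\Sigma G_n^\pm$ with the inclusion into $\Sigma G$. The groups $\pi_1\Sigma G_n^+$ are free factors of $\pi_1\Sigma G$ whose union is the whole group. Hence $\theta_X$ is an isomorphism on $\pi_1$. Its source and target are wedges of circles, so it is an equivalence.

Next let $X$ be a pointed space. The source and target of $\theta_X$ preserve geometric realizations as functors of $X$. For the target, this holds because $\Omega$ preserves geometric realizations of pointed connected spaces \cite[\S5.2.6]{HA}. Every pointed space is the realization of a simplicial pointed set, so $\theta_X$ is an equivalence.

The case of a presheaf $\infty$-topos follows by evaluating on objects. A general $\infty$-topos is a left exact localization of a presheaf $\infty$-topos, and such a localization commutes with the formation of $\theta_X$.
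\end{proof}

\section{The motivic James Splitting}\label{sec:motivic}

We now turn to motivic spaces. After stating the results and some applications, we reduce the splitting to a comparison between loops and motivic localization.

\subsection{Statement of the splitting \& consequences}

\begin{theorem}[motivic James Splitting]\label{thm:motivic}
Let $S$ be a scheme and $X\in\HH(S)_*$. Then $\theta_X$ is an equivalence. If $X$ is connected as a Nisnevich sheaf, then $c_X$ is also an equivalence.
\end{theorem}

\begin{corollary}[Hilton--Milnor Splitting]\label{cor:HM}
Let $\dX$ be an $\infty$-topos or $\HH(S)$. For all $X,Y\in\dX_*$ there are natural equivalences
\begin{align*}
  \Omega(X\vee\Sigma Y)&\simeq\Omega X\times\Omega\Sigma Y\times\Omega\Sigma\Big(\bigvee_{j\geq1}\Omega X\wedge Y^{\wedge j}\Big),\\
  \Omega\Sigma(X\vee Y)&\simeq\Omega\Sigma X\times\Omega\Sigma Y\times\Omega\Sigma\Big(\bigvee_{i,j\geq1}X^{\wedge i}\wedge Y^{\wedge j}\Big).
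\end{align*}
\end{corollary}

\begin{proof}
By \cite[\S3]{DH}, for all $A,B\in\dX_*$ there is a natural equivalence
\[
  \Omega(A\vee B)\simeq\Omega A\times\Omega B\times\Omega\Sigma(\Omega A\wedge\Omega B).
\]
Take $(A,B)=(X,\Sigma Y)$, move the suspension in the last factor onto $\Omega\Sigma Y$, and apply $\theta_Y$. This gives the first formula. For the second, replace $X$ by $\Sigma X$ in the first and apply $\theta_X$ in the same way.
\end{proof}

\begin{example}
Write $\Sph{a,b}=\Sigma^{a-b}\Gm^{\wedge b}$. Since $\PP^1_S\simeq\Sigma\Gm$, over every scheme $S$ we obtain
\begin{align*}
  \Sigma\Omega\PP^1_S&\simeq\bigvee_{n\geq1}\Sph{n+1,n},\\
  \Omega(\PP^1_S\vee\PP^1_S)&\simeq\Omega\PP^1_S\times\Omega\PP^1_S\times\Omega\Big(\bigvee_{i,j\geq1}\Sph{i+j+1,i+j}\Big).
\end{align*}
For $S$ quasicompact and quasiseparated, Wickelgren's equivalence $\Sigma(\PP^1_S\smallsetminus\{0,1,\infty\})\simeq\PP^1_S\vee\PP^1_S$ (see \cite[\S3]{DH}) makes the second formula a decomposition of $\Omega\Sigma(\PP^1_S\smallsetminus\{0,1,\infty\})$.
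\end{example}

\subsection{Proof of the motivic James Splitting}

The geometric input is the following theorem, which is proved in Section \ref{sec:loops}.

\begin{theorem}\label{thm:loops}
Let $S$ be a scheme and $Y\in\Sh(S)_*$ a connected object. Then the cofiber of $L\Sigma\Omega Y\to L\Sigma\Omega LY$ in $\HH(S)_*$ is contractible.
\end{theorem}

A morphism with contractible cofiber need not be an equivalence, although its suspension is one. To avoid a second suspension we use the retractions of Lemma \ref{lem:retraction}.

\begin{lemma}\label{lem:pure}
Let $S$ be affine, and let $A\to B$ be a morphism in $\HH(S)_*$ whose suspension $f\colon\Sigma A\to\Sigma B$ has contractible cofiber. Suppose that $\Sigma A$ is the colimit of a sequence $W_0\to W_1\to\cdots$ such that each restriction $f_n\colon W_n\to\Sigma B$ has a retraction $r_n$. Then $f$ is an equivalence.
\end{lemma}

\begin{proof}
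For any $T\in\HH(S)_*$, the map $\Map_*(\Sigma B,T)\to\Map_*(\Sigma A,T)$ is a loop map with contractible fiber over the basepoint. It is therefore injective on $\pi_0$. It follows that the two insertions $i_1,i_2\colon\Sigma B\to\Sigma B\sqcup^{\Sigma A}\Sigma B$ are homotopic.

Let $C\in\HH(S)_*$ be compact. The map $[C,\Sigma A]_*\to[C,\Sigma B]_*$ is a filtered colimit of split injections, so it is injective. To see that it is surjective, take $y\colon C\to\Sigma B$. By compactness, $i_1y$ and $i_2y$ are already homotopic in $\Sigma B\sqcup^{W_n}\Sigma B$ for some $n$. Since $f_nr_nf_n\simeq f_n$, the pair $(\id,f_nr_n)$ defines a morphism $\Sigma B\sqcup^{W_n}\Sigma B\to\Sigma B$. Applying it gives $y\simeq f_nr_ny$, so $y$ lifts to $\Sigma A$.

Taking $C=\Sigma^kU_+$ for all $k\geq1$ and $U\in\Sm_S$, we find that $\Omega f$ is an equivalence. The sheaves $\Sigma A$ and $\Sigma B$ are connected by (M1), so $f$ is an equivalence.
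\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:motivic}]
Restriction to an open subscheme preserves limits and colimits, so we may assume that $S$ is affine. Let $Y$ be the suspension of $X$ formed in $\Sh(S)$, and put $H=\Omega Y$ and $G=\Omega LY$. Then $G$ is the object $\Omega\Sigma X$ formed in $\HH(S)$. The homomorphism $LH\to G$ is compatible with the units from $X$. By naturality of Construction \ref{con:theta}, the morphism $\theta_X$ factors in $\HH(S)_*$ as
\[
  W_\infty\longrightarrow\Sigma LH\longrightarrow\Sigma G,
\]
where the first arrow is $L$ applied to the corresponding morphism in $\Sh(S)$. The first arrow is an equivalence by Theorem \ref{thm:topos}. The second has contractible cofiber by Theorem \ref{thm:loops}. Each $W_n\to\Sigma G$ has a retraction by Lemma \ref{lem:retraction}, so the second arrow is an equivalence by Lemma \ref{lem:pure}.

If $X$ is connected, then $c_X$ formed in the $\infty$-topos $\Sh(S)$ is an equivalence \cite[\S4.2]{DH}, and the same argument applies.
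\end{proof}

\begin{remark}
This argument shows that $\Sigma\Omega Y\to\Sigma\Omega LY$ is itself a motivic equivalence when $Y$ is the suspension of a pointed sheaf. We do not know whether this holds for every connected $Y$.
\end{remark}

\section{Motivic localization \& loops}\label{sec:loops}

This section proves Theorem \ref{thm:loops}. The main step is to show that a torsor over the affine line agrees with its fiber at the origin, in the sense that the cofiber of the inclusion becomes contractible after suspension. Over a field, such a torsor is trivial away from finitely many points. We treat purely inseparable points in \S\ref{subsec:germs}, and the remaining points and general bases in \S\ref{subsec:forms}. A formal argument in \S\ref{subsec:dense} completes the proof.

\subsection{Germs at a purely inseparable point}\label{subsec:germs}

Fix a field $K$. In this subsection, schemes are separated and of finite type over $K$, and products are taken over $K$. Let $z\in\Aff^1$ be a closed point whose residue field is purely inseparable over $K$; rational points are allowed. Put $\Aff^\circ=\Aff^1\smallsetminus z$ and choose a rational point $o\in\Aff^\circ$.

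A \emph{neighborhood} of a closed subscheme $D\subset Y$ is an \'etale morphism $N\to Y$ that is an isomorphism over $D$. This condition depends only on the underlying set of $D$. Neighborhoods are stable under base change and form a cofiltered category. An \'etale $Y$-scheme with a section over $D$ becomes a neighborhood once we remove the rest of the preimage of $D$.

\begin{notation}
For $M\in\HH(K)$ and a smooth $K$-scheme $B$, define sets of germs
\[
  M\{B\}=\colim_N\pi_0M(N)\qquad\text{and}\qquad M\{B\}^\circ=\colim_N\pi_0M(N^\circ).
\]
Here $N$ runs over the neighborhoods of $B\times z$ in $B\times\Aff^1$, and $N^\circ$ is the preimage of $B\times\Aff^\circ$. These sets are contravariant in $B$. Let $\langle M\rangle$ and $\langle M\rangle^\circ$ be the coequalizers of the restrictions to $0$ and $1$:
\[
  M\{\Aff^1\}\rightrightarrows M\{K\}\to\langle M\rangle
  \qquad\text{and}\qquad
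  M\{\Aff^1\}^\circ\rightrightarrows M\{K\}^\circ\to\langle M\rangle^\circ.
\]
We write $[u]$ for the class of a germ $u$. Both coequalizers are reflexive, so all of these constructions preserve finite products in $M$.
\end{notation}

When $M=\Omega M'$ is a loop object of $\HH(K)$, we write the loop product additively, although it need not be commutative. Let $\Pi(B)\subset\pi_0M(B\times\Aff^\circ)$ be the subgroup of classes that vanish on $B\times o$.

\begin{lemma}\label{lem:additive}
Let $M=\Omega M'$ with $M'\in\HH(K)_*$. Then $(a,g)\mapsto a+g$ is a bijection
\[
  M\{B\}\times\Pi(B)\to M\{B\}^\circ,
\]
natural in $B$.
\end{lemma}

\begin{proof}
For each neighborhood $N$, Nisnevich excision and $\Aff^1$-invariance give
\[
  M'(B)\simeq M'(N)\times_{M'(N^\circ)}M'(B\times\Aff^\circ).
\]
Restriction to $B\times o$ is a retraction of $M'(B)\to M'(B\times\Aff^\circ)$. So the boundary map $\pi_0M(N^\circ)\to\pi_0M'(B)$ in the Mayer--Vietoris sequence is trivial. By exactness, every element of $\pi_0M(N^\circ)$ has the form $a+g$ with $a\in\pi_0M(N)$ and $g\in\pi_0M(B\times\Aff^\circ)$. The pair $(a,g)$ is unique up to replacing it by $(a+b,-b+g)$ with $b\in\pi_0M(B)$. Exactly one such pair has $g\in\Pi(B)$.
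\end{proof}

If $u=a+g$ as in Lemma \ref{lem:additive}, we call $\reg(u)=a$ the \emph{regular part} of $u$ and $g$ its \emph{polar part}. We regard $M\{K\}$ as the subset of $M\{K\}^\circ$ on which the polar part vanishes. Since $\Pi(\Aff^1)=\Pi(K)$, passing to coequalizers gives a bijection
\begin{equation}\label{eq:classes}
  \langle M\rangle\times\Pi(K)\xrightarrow{\ \sim\ }\langle M\rangle^\circ.
\end{equation}
In particular, $\langle M\rangle$ is a subset of $\langle M\rangle^\circ$, and $\reg$ induces a retraction onto it.

The next two lemmas show that this retraction does not depend on the loop structure. This is where pure inseparability is used.

\begin{lemma}\label{lem:diagonal}
Let $M=\Omega M'$, let $N$ be a neighborhood of $z$ in $\Aff^1$, and let $w\in\pi_0M(N\times\Aff^\circ)$. Write $w_o\in\pi_0M(N)$ for the restriction of $w$ to $N\times o$, and $w_\Delta\in\pi_0M(N^\circ)$ for its restriction along the diagonal $N^\circ\to N\times\Aff^\circ$. Then $[\reg(w_\Delta)]=[w_o]$ in $\langle M\rangle$.
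\end{lemma}

\begin{proof}
Give $\Aff^3$ the coordinates $(s,y,t)$, and let $\widetilde N\to\Aff^3$ be the pullback of $N\to\Aff^1$ along
\[
  \lambda(s,y,t)=(1-s)t+sy.
\]
The projection $\widetilde N\to N$ and the coordinate $t$ pull $w$ back to a class $\widetilde w$ on the part of $\widetilde N$ where $t\in\Aff^\circ$.

Since $z$ is purely inseparable, $z\times z$ has a single point, on which $y=t$. So $\lambda$ maps $\Aff^1_s\times z\times z$ set-theoretically to $z$, and $\widetilde N$ is a neighborhood of this subscheme. The projection $\Aff^2_{s,y}\times z\to\Aff^2_{s,y}$ is a finite universal homeomorphism. By topological invariance of the \'etale site, there is a unique \'etale $B\to\Aff^2_{s,y}$ with
\[
  B\times z\cong\widetilde N|_{\Aff^2_{s,y}\times z}
\]
over $\Aff^2_{s,y}\times z$. Moreover, $B$ is a neighborhood of $\Aff^1_s\times z$ in $\Aff^2_{s,y}$, as can be checked after base change along the same universal homeomorphism.

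By construction, the pullback of $\widetilde N$ to $B\times\Aff^1_t$ has a section over $B\times z$. Hence $\widetilde w$ defines a germ in $M\{B\}^\circ$. Let $\alpha\in M\{B\}$ be its regular part. The graph $b\mapsto(b,y(b))$ carries $\Aff^1_s\times z\subset B$ into $B\times z$. So pulling $\alpha$ back along the graph gives a class on a neighborhood of $\Aff^1_s\times z$ in $B$. This class defines an element $\beta\in M\{\Aff^1_s\}$.

We compute the two ends of $\beta$ using the naturality in Lemma \ref{lem:additive}.
\begin{itemize}
\item Over $s=0$ we have $\lambda=t$, and the fiber of $B$ is $\Aff^1_y$. The germ $\widetilde w$ is pulled back from $w_\Delta\in M\{K\}^\circ$, so $\alpha$ is pulled back from $\reg(w_\Delta)$. Thus $\beta|_{s=0}=\reg(w_\Delta)$.
\item Over $s=1$ we have $\lambda=y$, and the fiber of $B$ is $N$. The germ $\widetilde w$ is represented by $w=w_o+(-w_o+w)$, and $-w_o+w\in\Pi(N)$. So $\alpha$ is the pullback of $w_o$ along $N\times\Aff^1_t\to N$. Thus $\beta|_{s=1}=w_o$.\qedhere
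\end{itemize}
\end{proof}

\begin{lemma}\label{lem:natural}
Let $M_1$ and $M_2$ be loop objects of $\HH(K)$, and let $\psi\colon M_1\to M_2$ be any morphism in $\HH(K)$, not necessarily a loop map or pointed. Then $\reg\circ\,\psi=\psi\circ\reg$ as maps $\langle M_1\rangle^\circ\to\langle M_2\rangle$.
\end{lemma}

\begin{proof}
Write a germ as $u=a+g$ with $a\in\pi_0M_1(N)$ and $g\in\Pi(K)$. Put
\[
  w=\psi(\pr_1^*a+\pr_2^*g)\in\pi_0M_2(N\times\Aff^\circ).
\]
Then $w_\Delta=\psi(u)$ and $w_o=\psi(a)$. Now apply Lemma \ref{lem:diagonal}.
\end{proof}

\begin{prop}[factorization of units]\label{prop:units}
Let $M$ be a monoid in the homotopy category of $\HH(K)$ whose underlying object is a loop object. No compatibility between the two structures is assumed. Then every unit $u$ of the monoid $M\{K\}^\circ$ is a product $u=ga$, where $g$ is a unit of $\pi_0M(\Aff^\circ)$ and $a$ is a unit of $M\{K\}$.
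\end{prop}

\begin{proof}
Apply Lemma \ref{lem:natural} to the multiplication $M\times M\to M$. We find that $\reg\colon\langle M\rangle^\circ\to\langle M\rangle$ is a homomorphism of monoids. Let $R\subset\pi_0M(\Aff^\circ)$ be the submonoid of classes that restrict to $1$ at $o$. As a set, $R=1+\Pi(K)$. So by \eqref{eq:classes}, the monoid $R$ maps isomorphically onto $\reg^{-1}(1)\subset\langle M\rangle^\circ$.

The element $[u]\cdot(\reg[u])^{-1}$ and its inverse both lie in $\reg^{-1}(1)$. Hence this element equals $[g]$ for a unit $g$ of $R$. The classes of $g^{-1}u$ and $u^{-1}g$ are $(\reg[u])^{\pm1}$, which lie in $\langle M\rangle$. By \eqref{eq:classes}, both germs have zero polar part. They are therefore mutually inverse elements of the submonoid $M\{K\}\subset M\{K\}^\circ$, and we take $a=g^{-1}u$.
\end{proof}

\subsection{Locally trivial families over the affine line}\label{subsec:forms}

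Let $U$ be an affine scheme. Write $p\colon\Aff^1_U\to U$ for the projection and $0\colon U\to\Aff^1_U$ for the zero section.

\begin{definition}
An object $\dP\in\HH(\Aff^1_U)_*$ is a \emph{form} of $E\in\HH(U)_*$ if it is Nisnevich-locally equivalent to $p^*E$. A \emph{trivialization} of $\dP$ over an \'etale $\Aff^1_U$-scheme is an equivalence from the pullback of $E$ to the pullback of $\dP$. The \emph{defect} of $\dP$ is
\[
  \delta(\dP)=\cofib\big(0^*\dP\to0^*p^*p_\sharp\dP\simeq p_\sharp\dP\big)\in\HH(U)_*.
\]
\end{definition}

By (M2), the defect commutes with base change in $U$, and for $T\in\HH(U)_*$ we have
\[
  \delta(p^*T)\simeq*\qquad\text{and}\qquad\delta(\dP\wedge p^*T)\simeq\delta(\dP)\wedge T.
\]

\begin{prop}\label{prop:defect}
Let $U$ be an affine scheme, let $E=\Sigma E'$ with $E'\in\HH(U)_*$, and let $\dP$ be a form of $E$. Then $\delta(\dP)\simeq*$.
\end{prop}

We first treat the case in which the trivializing cover is defined over a field.

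\begin{lemma}\label{lem:field}
In the situation of Proposition \ref{prop:defect}, suppose that $U$ is a scheme over a field $K$. Suppose that there is a finite set $Z\subset\Aff^1_K$ of closed points such that $\dP$ is trivial over $(\Aff^1_K\smallsetminus Z)_U$ and, for each $z\in Z$, over $N_U$ for some neighborhood $N$ of $z$ in $\Aff^1_K$. Then $\delta(\dP)\simeq*$.
\end{lemma}

\begin{proof}
\emph{Step 1: if $z\in Z$ is purely inseparable over $K$, then $\dP$ is trivial over $(\Aff^1_K\smallsetminus(Z\smallsetminus z))_U$.} For $Y\in\Sm_K$, let $M(Y)$ be the space of pointed endomorphisms of the pullback of $E$ to $Y_U$. By (M2),
\[
  M(Y)\simeq\Map_*(E\wedge(Y_U)_+,E)\simeq\Omega\Map_*(E'\wedge(Y_U)_+,E).
\]
So $M$ is a loop object of $\HH(K)$. It is also a monoid under composition.

Choose trivializations $\phi$ over $(\Aff^1_K\smallsetminus Z)_U$ and $\phi'$ over $N_U$, where $N$ is a neighborhood of $z$ whose image misses $Z\smallsetminus z$. Then $\phi^{-1}\phi'$ is a unit of $\pi_0M(N^\circ)$. By Proposition \ref{prop:units}, after shrinking $N$ we can write $\phi^{-1}\phi'=ga$ with $g$ a unit over $\Aff^1_K\smallsetminus z$ and $a$ a unit over $N$. The trivializations $\phi g$ and $\phi'a^{-1}$ are homotopic over $N^\circ_U$, so they glue by Nisnevich descent.

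\emph{Step 2: the induction.} We induct on the number of points of $Z(\overline K)$ that are not purely inseparable over $K$, allowing $K$, $U$, $E$ and $\dP$ to vary. If there are none, repeated use of Step 1 gives $\dP\simeq p^*E$, and we are done.

In general, let $Z'\subset Z$ be the set of points that are not purely inseparable. For $z\in Z'$, let $K_z$ be the separable closure of $K$ in the residue field of $z$. The hypotheses are preserved by base change to $K_z$. A geometric point above $z$ becomes purely inseparable over $K_z$, so the number above decreases. By induction, $\delta(\dP)$ is contractible over the finite \'etale $U$-scheme
\[
  D=\coprod_{z\in Z'}U\times_K\Spec K_z.
\]
By the projection formula, $\delta(\dP)\wedge D_+\simeq*$.

Let $\check D\in\HH(U)$ be the realization of the \v{C}ech nerve of $D\to U$, and put $\widetilde D=\cofib(\check D_+\to\Sph{0})$. Every term of the \v{C}ech nerve has a factor $D$, so $\delta(\dP)\wedge\check D_+\simeq*$. Consequently
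\[
  \delta(\dP)\simeq\delta(\dP)\wedge\widetilde D\simeq\delta(\dP'),\qquad\text{where }\dP'=\dP\wedge p^*\widetilde D.
\]
The object $\dP'$ is a form of the suspension $E\wedge\widetilde D$, and it is trivial wherever $\dP$ is.

For $z\in Z'$, the \'etale morphism $\Aff^1_{K_z}\to\Aff^1_K$ has a section over $z$. So we may choose the neighborhood $N$ of $z$ to be a $K_z$-scheme whose image misses $Z\smallsetminus z$. The pullback of $D$ to $N_U$ then has a section, so $\widetilde D$ is contractible over $N_U$. Both $\dP'$ and $E\wedge\widetilde D$ are therefore contractible over $N_U$, and any trivialization of $\dP'$ over $(\Aff^1_K\smallsetminus Z)_U$ extends across $z$.

In this way we extend the trivialization across all of $Z'$. Step 1 then removes the remaining points of $Z$. Thus $\dP'\simeq p^*(E\wedge\widetilde D)$, and $\delta(\dP')\simeq*$.
\end{proof}

\begin{lemma}\label{lem:fibers}
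Let $U\to U_0$ be a morphism of affine schemes, with $U_0$ noetherian of finite dimension. If $T\in\HH(U)_*$ is contractible over the fiber $U_x$ for every $x\in U_0$, then $T\simeq*$.
\end{lemma}

\begin{proof}
We induct on $\dim U_0$. For $x\in U_0$, put $U_{(x)}=U\times_{U_0}\Spec\mathcal{O}_{U_0,x}$. The punctured spectrum of $\mathcal{O}_{U_0,x}$ is covered by finitely many affine opens of dimension less than $\dim U_0$. By induction, $T$ is contractible over $U_{(x)}\smallsetminus U_x$. By (M4), it is contractible over $U_{(x)}$.

Now fix $Y\in\Sm_U$. By (M3), the Zariski sheaf $O\mapsto T(Y\times_{U_0}O)$ on $U_0$ has contractible stalks. Sheaves of spaces on a noetherian space of finite dimension are hypercomplete \cite[\S\S7.2.1 \& 7.2.4]{HTT}, so $T(Y)\simeq*$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:defect}]
Write $U$ as a cofiltered limit of affine schemes of finite type over $\ZZ$. By (M3), there is one of these, say $U_0$, and a Nisnevich cover of $\Aff^1_{U_0}$ whose pullback trivializes $\dP$. Let $x\in U_0$ have residue field $K$. The induced Nisnevich cover of $\Aff^1_K$ has a section over the complement of a finite set of closed points, and over each closed point. So Lemma \ref{lem:field} applies over $U_x$, and $\delta(\dP)$ is contractible there. We conclude by Lemma \ref{lem:fibers}.
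\end{proof}

\subsection{Dense morphisms \& the proof of Theorem \ref{thm:loops}}\label{subsec:dense}

Theorem \ref{thm:loops} is Zariski-local on $S$, so from now on $S$ is affine. For a morphism $A\to B$ in $\Sh(S)$, write $B/A$ for the pointed sheaf $B\sqcup^A*$.

\begin{definition}
A morphism $A\to B$ in $\Sh(S)$ is \emph{dense} if $L\Sigma(B/A)\simeq*$. A morphism is \emph{closed} if it is right orthogonal to every dense morphism.
\end{definition}

\begin{lemma}\label{lem:factorization}
The dense and closed morphisms form a factorization system on $\Sh(S)$. Both classes are stable under retracts and finite products. Every homomorphism of group objects $H\to G$ factors as a dense homomorphism $H\to V$ followed by a closed homomorphism $V\to G$.
\end{lemma}

\begin{proof}
The functor $(A\to B)\mapsto L\Sigma(B/A)$ is a colimit-preserving functor between presentable $\infty$-categories. So the dense morphisms span a presentable subcategory of the arrow category that is closed under colimits and retracts. Dense morphisms are stable under cobase change, which does not alter the cofiber. They are stable under composition, by the cofiber sequence of a composite. Thus they form a saturated class of small generation, and we obtain a factorization system from \cite[Proposition 5.5.5.7]{HTT}.

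For any sheaf $C$ we have $(B\times C)/(A\times C)\simeq(B/A)\wedge C_+$. So the product of a dense morphism with $C$ is dense, and hence so is a product of two dense morphisms. Closed morphisms are stable under retracts and limits, as is the right class of any factorization system. By uniqueness, the functorial factorization preserves finite products. It therefore preserves group objects.
\end{proof}

\begin{lemma}\label{lem:torsor}
Let $V$ be a group object of $\Sh(S)$, let $f\colon U\to S$ be smooth with $U$ affine, and let $P\to\Aff^1_U$ be a $V$-torsor. Write $P_0$ for its fiber over the zero section. Then $P_0\to P$ is dense.
\end{lemma}

\begin{proof}
Put $q=fp$. The morphism $\Aff^1_U\to\B V$ classifying $P$ is a global section of $q^*\B V\simeq\B q^*V$. This section classifies a $q^*V$-torsor $\dQ$ in $\Sh(\Aff^1_U)$, and $q_\sharp\dQ\simeq P$. The functor $0^*$ preserves colimits and finite products, so $0^*\dQ$ is the torsor classified by the restricted section. Hence $f_\sharp$ carries $0^*\dQ\to p_\sharp\dQ$ to $P_0\to P$.

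The torsor $\dQ$ is Nisnevich-locally trivial, so $\dP=L\Sigma(\dQ_+)$ is a form of the suspension $L\Sigma((f^*V)_+)$. By Proposition \ref{prop:defect},
\[
  L\Sigma(P/P_0)\simeq f_\sharp\delta(\dP)\simeq*.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:closed}
Let $V\to G$ be a closed homomorphism of group objects of $\Sh(S)$. If $\B G$ is $\Aff^1$-invariant, then so is $\B V$.
\end{lemma}

\begin{proof}
Let $Q$ be the fiber of $\B V\to\B G$. The morphism $G\to Q$ is a $V$-torsor, and $V\to G$ is the pullback of the basepoint $*\to Q$ along it. Since $\B G$ is connected and $\Aff^1$-invariant, the morphism $\B V\to(\B V)^{\Aff^1}$ is an equivalence as soon as it is one on fibers over the basepoint of $\B G$. So it suffices to show that $Q$ is $\Aff^1$-invariant.

Evaluation at $0$ is a $G$-equivariant morphism $Q^{\Aff^1}\to Q$, and the orbit map $G\to Q$ is an effective epimorphism. It is therefore enough to show that the fiber of evaluation over the basepoint is contractible. This amounts to the following claim. For every affine $U\in\Sm_S$ and every commutative square
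\[
\begin{array}{ccc}
  U&\longrightarrow&*\\
  {\scriptstyle0}\big\downarrow&&\big\downarrow\\
  \Aff^1_U&\longrightarrow&Q,
\end{array}
\]
the space of diagonal fillers is contractible.

Let $P=\Aff^1_U\times_QG$, a $V$-torsor over $\Aff^1_U$. The terms of its \v{C}ech nerve are $P\times V^n$ for $n\geq0$. By restricting the \v{C}ech nerve to the zero section, we see that $0\colon U\to\Aff^1_U$ is the geometric realization of the morphisms
\[
  P_0\times V^n\to P\times V^n.
\]
These are dense by Lemmas \ref{lem:factorization} and \ref{lem:torsor}. The space of fillers for our square is the limit over $n$ of the spaces of fillers for the induced squares with these morphisms on the left. Each composite $P\times V^n\to Q$ factors through $G$. So the $n$th lifting problem is equivalent to a lifting problem against $G\times_Q*\simeq V\to G$. This morphism is closed, so each of these spaces is contractible, and so is their limit.
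\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:loops}]
Put $H=\Omega Y$ and $G=\Omega LY$. We must show that $H\to G$ is dense. Both $Y$ and $LY$ are connected, so $Y\simeq\B H$ and $LY\simeq\B G$. Factor $H\to G$ as $H\to V\to G$ using Lemma \ref{lem:factorization}.

By Lemma \ref{lem:closed}, $\B V$ is a motivic space. Hence $Y\simeq\B H\to\B V$ extends to a pointed morphism $LY\to\B V$. The composite $LY\to\B V\to\B G\simeq LY$ is a morphism under $Y$, so it is the identity. Taking loops exhibits $H\to G$ as a retract of the dense morphism $H\to V$. Therefore $H\to G$ is dense.
\end{proof}

\section{Universal colimits do not suffice}\label{sec:counterexample}

We finish with an $\infty$-category in which the fundamental splitting \eqref{eq:fundamental} holds but the James Splitting fails. The idea is to force the loop object of the circle to be the $\ell$-adic integers.

\begin{theorem}\label{thm:counterexample}
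There is a presentable $\infty$-category $\dX$ with universal colimits such that $\Sigma\Omega\Sigma\Sph{0}$ and $\bigvee_{n\geq1}\Sigma(\Sph{0})^{\wedge n}$ are not equivalent in $\dX_*$.
\end{theorem}

\begin{proof}
Fix a prime $\ell$. Let $\mathcal{E}$ be the $\infty$-category of presheaves of spaces on the category of metrizable profinite sets. Regard $\ZZ_\ell$ and $\FF_\ell$ as representable presheaves of groups, and $\ZZ$ as a constant presheaf. Let $F$ be the homotopy quotient of $\ZZ_\ell$ by $\ZZ$, that is, the fiber of $\Sph{1}=\B\ZZ\to\B\ZZ_\ell$. Let $\Lambda\colon\mathcal{E}\to\dX$ be the localization at the projections $F\times T\to T$ with $T$ representable. Passing to colimits, we see that $\Lambda$ inverts $F\times Y\to Y$ for every presheaf $Y$.

To see that colimits in $\dX$ are universal, let $Y'\to Y$ be a morphism in $\dX$. Then $\dX_{/Y}$ is the localization of $\mathcal{E}_{/Y}$ at the projections $F\times T\to T$ with $T$ a representable over $Y$. The functor $\Lambda(-\times_YY')$ on $\mathcal{E}_{/Y}$ preserves colimits and inverts these projections. So its restriction to $\dX_{/Y}$, which is base change, preserves colimits.

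Next we show that $\B A$ lies in $\dX$ for $A=\FF_\ell$ and $A=\ZZ_\ell$. Write $C(-,A)$ for continuous functions. The space $\Map(F\times T,\B A)$ is the space of homotopy fixed points of $\ZZ$ acting on $\B C(\ZZ_\ell\times T,A)$. So we must check that the operator
\[
  \varphi(x,t)\mapsto\varphi(x+1,t)-\varphi(x,t)
\]
on $C(\ZZ_\ell\times T,A)$ is surjective with kernel $C(T,A)$. The description of the kernel holds because $\ZZ$ is dense in $\ZZ_\ell$. If $\varphi$ has period $\ell^m$ in $x$ modulo $\ell^k$, then $\sum_{0\leq i<x}\varphi(i,t)$, defined for integers $x\geq0$, has period $\ell^{m+k}$ modulo $\ell^k$. This sum therefore extends continuously to $\ZZ_\ell\times T$, which proves surjectivity.

The base change of $\B\ZZ\to\B\ZZ_\ell$ to any representable $T$ is $F\times T\to T$, so $\Lambda$ inverts $\B\ZZ\to\B\ZZ_\ell$. Thus in $\dX$ we have $\Sigma\Sph{0}\simeq\B\ZZ_\ell$ and $\Omega\Sigma\Sph{0}\simeq\ZZ_\ell$. It follows that $[\Sigma\Omega\Sigma\Sph{0},\B\FF_\ell]_*$ is the set of pointed continuous functions $\ZZ_\ell\to\FF_\ell$, which is countable. On the other hand,
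\[
  \Big[\bigvee_{n\geq1}\Sigma(\Sph{0})^{\wedge n},\B\FF_\ell\Big]_*\cong\prod_{n\geq1}\FF_\ell
\]
is uncountable.
\end{proof}

\end{document}
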